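\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\uu}{\mathbf u}
\newcommand{\UU}{\mathbf U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\overline{1}}

\begin{document}
\title[Classification of Hopf subalgebras of finite depth]{Hopf subalgebras of finite depth in Frobenius kernels, small quantum groups and pointed Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{subalgebra depth, algebraic module, Frobenius kernel, small quantum group, pointed Hopf algebra}

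\begin{abstract}
We give necessary and sufficient conditions for finite depth in three families of Hopf algebras. For connected algebraic groups $K\subseteq G$ in positive characteristic, the Frobenius kernel $K_r$ has finite depth in $G_r$ for infinitely many $r$ if and only if $K$ acts on $G/K$ through a torus. A proper Hopf subalgebra of a small quantum group, at a root of unity of odd order at least $7$, has finite depth if and only if it involves at most one simple root. For finite-dimensional complex pointed Hopf algebras with abelian group of order prime to $210$, finite depth of a Hopf subalgebra containing the group is read off from the linked Dynkin diagram. Thus the finiteness that Boltje, Danz and K\"ulshammer proved for group algebras, and asked about for Hopf algebras, fails in these families outside an explicit list of cases.
\end{abstract}
\maketitle

\section{Introduction}

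A module over a Hopf algebra is \emph{algebraic} if only finitely many indecomposables occur as direct summands of its tensor powers. A subalgebra $B$ of an algebra $A$ has \emph{finite depth}, written $d(B,A)<\infty$, if for some $n$ the $B$-bimodule $A^{\otimes_B(n+1)}$ is a direct summand of a multiple of $A^{\otimes_B n}$. Kadison \cite{K} connected the two notions: a Hopf subalgebra $R$ of a finite-dimensional Hopf algebra $H$ has finite depth exactly when the generalized permutation module $V=H\otimes_Rk$ is algebraic (see also \cite{HKY}).

Boltje, Danz and K\"ulshammer \cite{BDK} proved that extensions of finite group algebras have finite depth, and asked whether the same holds for Hopf subalgebras. Several sufficient conditions are given in \cite{K}, chiefly that $R$ or $H$ has finite representation type. The depth of a Taft algebra in its double is computed in \cite{HKL}. In this paper we determine when the depth is finite in the following settings.
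\begin{itemize}
\item Let $K\subseteq G$ be connected smooth affine algebraic groups in characteristic $p$. If $K$ acts on $G/K$ through a torus, then $\Dist(K_r)$ has finite depth in $\Dist(G_r)$ for all $r$. Otherwise the depth is infinite for all large $r$ (Theorem~\ref{thm-frob}).
\item Let $H$ be a small quantum group $u_q(\mathfrak g)$ or its Borel subalgebra, where $q$ has odd order $\ell\geq7$, prime to $3$ in type $G_2$. A proper Hopf subalgebra has finite depth if and only if it involves at most one simple root (Theorem~\ref{thm-quantum}).
\item Let $H$ be a pointed Hopf algebra in the classification of Andruskiewitsch and Schneider \cite{AS}, and let $R$ contain its grouplikes. The depth is finite if and only if each component of the Dynkin diagram either lies in $R$ or has at most one vertex that is in $R$ or linked to $R$ (Theorem~\ref{thm-pointed}).
\end{itemize}
In particular the question of \cite{BDK} has a negative answer. The finite cases go beyond the criteria of \cite{K}: they include $u_q(\mathfrak{sl}_2)\subset u_q(\mathfrak g)$ for every simple root, where neither algebra has finite representation type.

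The prototype of a non-algebraic module is a syzygy of a non-periodic trivial module (cf.\ \cite{Cr}). Such a syzygy need not be a summand of $V$, so Sections~3 and~4 develop obstructions that only require a cohomology class to factor through $V$. They are modelled on Nori's observation that a vector bundle with finitely many summands in its tensor powers is semistable of degree zero \cite{N}. Section~5 proves the positive result by showing that $V$ is a sum of simple and projective $u_q(\mathfrak{sl}_2)$-modules. The closest earlier result of that kind is Ostrik's decomposition of the adjoint representation of $u_q(\mathfrak{sl}_2)$ \cite{O}. We use a Koszul argument in the style of \cite{AJ} for long roots, and semisimplification \cite{EO} for short roots.

\subsection{An example on the projective line}
Let $B\subset SL_2$ be a Borel subgroup in characteristic $p$, with unipotent radical $U$. The group $U(\mathbb F_{p^r})$ has one fixed point and one free orbit on $\mathbb P^1(\mathbb F_{p^r})$. So the permutation module is trivial plus free, and is algebraic.

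For the Frobenius kernels, $V^*=k[z]/(z^{p^r})$, with $U$ acting by $z\mapsto z/(1+tz)$. The span of $z,\dots,z^{p^r}$ in $k[z]/(z^{p^r+1})$ is free of rank one over $U_r$, and its socle is lost in $V^*$. Hence $V^*\cong k\oplus\Omega^{-1}k$ over $U_r$. The trivial module is periodic for $r=1$ only, and the depth is infinite for $r\geq2$. This also shows why small $r$ are excluded from the first result.

\section{Preliminaries on depth and algebraic modules}

We use left modules, and write $M\mid N$ if $M$ is isomorphic to a direct summand of $N$. Let $R\subseteq H$ be finite-dimensional Hopf algebras over a field $k$, and let $V=H\otimes_Rk$, with generator $\one$. By \cite[Section 3]{K}, for each $H$-module $Y$,
\begin{equation}\label{eq-basic}
V\otimes Y\cong H\otimes_RY\cong Y\otimes V,\qquad\text{and}\qquad k\mid V\ \text{ over } R.
\end{equation}

\begin{prop}[{\cite[Theorem 5.1]{K}}]\label{prop-K}
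The depth $d(R,H)$ is finite if and only if $V$ is algebraic over $H$, if and only if $V$ is algebraic over $R$.
\end{prop}

Algebraicity passes to direct summands, to duals, and to restrictions to Hopf subalgebras. If $M$ and $M'$ are algebraic and $M\otimes M'\cong M'\otimes M$, then $M\otimes M'$ is algebraic. Since $(\Omega k)^{\otimes n}$ has the indecomposable summand $\Omega^nk$, the module $\Omega k$ is not algebraic when the dimensions of the $\Omega^nk$ are unbounded.

Suppose that $M$ is graded by a lattice, that the grouplikes act on each degree by a character depending multiplicatively on the degree, and that the other generators act homogeneously on all tensor powers. Graded indecomposables remain indecomposable when the grading is forgotten, and become isomorphic only if they differ by a shift \cite{GG}. So $M$ is algebraic if and only if its tensor powers have finitely many graded indecomposable summands up to shift. In that case the sets of weights of these summands have bounded diameter.

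\section{Depth of Frobenius kernels}

In this section $k$ is algebraically closed of characteristic $p>0$. Our reference for group schemes is \cite{J2}. The first obstruction is a comparison of degrees.

\begin{lemma}\label{lem-degree}
Let $\cG$ be a finite group scheme and $\pi:H^*(\cG,k)\to S$ a graded homomorphism to a polynomial ring. Let $a,b\in H^d(\cG,k)$, with $d>0$ even, have nonzero coprime images in $S$. Suppose that a finite-dimensional module $M$ has classes $\psi,\psi'\in H^{d-1}(\cG,M)$ and $\phi\in\Ext^1_\cG(M,k)$ with
$$\phi\psi=a,\qquad a(b\psi-a\psi')=0.$$
Then $M$ is not algebraic.
\end{lemma}
\begin{proof}
Suppose that $M$ is algebraic. By finite generation \cite{FS}, there is a constant $C$ such that, for every $n$, $\Ext^*_\cG(M^{\otimes n},k)$ is generated over $H^*(\cG,k)$ in degrees at most $C$. Since $\phi^{\otimes n}\psi^{\otimes n}=\pm a^n$, some generator $\nu$ has $g:=\pi(\nu\psi^{\otimes n})\neq0$.

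After inverting $a$ we have $b\psi=a\psi'$, and hence $b^n\psi^{\otimes n}=a^n\psi'^{\otimes n}$. Therefore $\pi(b)^ng=\pi(a)^n\pi(\nu\psi'^{\otimes n})$, so $\pi(a)^n$ divides $g$. This gives $nd\leq\deg g\leq C+n(d-1)$, which is false for $n>C$.
\end{proof}

\begin{prop}\label{prop-Ga}
Let $U\cong\mathbb G_a$ act nontrivially on a smooth irreducible variety $X$, and let $x$ be a smooth point of the reduced fixed locus $Y$. There is an $s$ such that $A_r=\mathcal O_{X,x}/\fm^{[p^r]}$ is not algebraic over $U_s$ for all large $r$.
\end{prop}
\begin{proof}
The fixed loci of the $U_j$ decrease to $Y$, so we can choose $j\geq1$ such that $U_j$ has no fixed point outside $Y$. Put $s=j+1$ and $\cG=U_s$. The subgroups of $\cG$ form a chain. Hence the stabilizer $\cG_y$ of any point $y\notin Y$ lies in $U_{j-1}$.

We have $\Dist(\cG)=k[t_1,\dots,t_s]/(t_1^p,\dots,t_s^p)$, and $\Dist(U_{j-1})$ is generated by $t_1,\dots,t_{j-1}$. Let $a_0,b_0\in H^2(\cG,k)$ be the periodicity classes of $t_j$ and $t_{j+1}$. They restrict to zero on $U_{j-1}$, and they are coprime in the polynomial ring $S=H^*(\cG,k)/\sqrt0$.

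Choose an affine neighbourhood $\operatorname{Spec}A$ of $x$ and regular parameters $z=z_1,z_2,\dots,z_n$ generating the ideal $\fm\subset A$ of $x$, with $z$ vanishing on $Y$. This is possible since $Y\neq X$ is smooth at $x$. The infinitesimal group $\cG$ acts on $A$, linearly over $A'=A^{p^s}$.

We claim that $a_0$ and $b_0$ are nilpotent in $H^*(\cG,A[z^{-1}])$. Since $\Dist(\cG)$ is a complete intersection, this cohomology is a finite module over the finitely generated algebra $A'[z^{-p^s}]\otimes H^{\rm ev}(\cG,k)$. If $a_0$ is not nilpotent, the support contains a maximal ideal $\mathfrak M$ with $a_0\notin\mathfrak M$. It lies over the maximal ideal $\mathfrak n\subset A'$ of a point $y\notin Y$. Locally $\mathfrak n$ is generated by an $A$-regular sequence. The long exact sequences and Nakayama's lemma show that $\mathfrak M$ is in the support of $H^*(\cG,A/\mathfrak nA)$.

On the other hand, the orbit $\cG/\cG_y$ is a closed subscheme of the spectrum of $A/\mathfrak nA$, defined by a nilpotent $\cG$-stable ideal. The layers of the filtration by powers of this ideal are equivariant sheaves on the orbit, so they are induced from $\cG_y$. By Shapiro's lemma $a_0$ annihilates their cohomology. Thus $a_0$ is nilpotent on $H^*(\cG,A/\mathfrak nA)$, a contradiction. The same argument applies to $b_0$.

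By the claim there are $N\geq1$ and $t\geq s$ such that $a=a_0^N$, $b=b_0^N$ and $f=z^{p^t}$ satisfy $fa=fb=0$ in $H^*(\cG,A)$. Consider
\begin{equation}\label{eq-f}
0\longrightarrow A\stackrel{f}{\longrightarrow}A\longrightarrow A/fA\longrightarrow0.
\end{equation}
There are $\eta,\eta'\in H^{2N-1}(\cG,A/fA)$ with boundaries $a$ and $b$. Then $b\eta-a\eta'$ has boundary zero, so it comes from some $\omega\in H^*(\cG,A)$.

Let $r>t$ and $g=z^{p^r}/f$, which is a multiple of $f$ in $A'$. Multiplication by $g$ maps $A/fA$ to $A_r$. Let $\psi,\psi'$ be the images of $\eta,\eta'$. Then $a(b\psi-a\psi')$ is the image of $ga\omega=0$. Finally let $\phi$ be the class of
$$0\longrightarrow k\,z^{p^r}\longrightarrow A/(\fm z^{p^r},z_2^{p^r},\dots,z_n^{p^r})\longrightarrow A_r\longrightarrow0.$$
Multiplication by $g$ maps (\ref{eq-f}) to this sequence, and induces evaluation at $x$ on the left-hand terms. Hence $\phi\psi=a$, and Lemma~\ref{lem-degree} applies.
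\end{proof}

\begin{theorem}\label{thm-frob}
Let $K\subseteq G$ be connected smooth affine algebraic groups over $k$. Let $N$ be the largest connected smooth subgroup of $K$ that is normal in $G$. The following are equivalent:
\begin{enumerate}
\item $K/N$ is a torus;
\item $d(\Dist(K_r),\Dist(G_r))<\infty$ for all $r$;
\item $d(\Dist(K_r),\Dist(G_r))<\infty$ for infinitely many $r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $X=G/K$, with base point $o$. Then $V^*=k[G_r/K_r]=\mathcal O_{X,o}/\fm_o^{[p^r]}$, since the orbit of $G_r$ is contained in this Frobenius neighbourhood and has the same length. As $N$ is smooth, $G_r\to(G/N)_r$ is onto. So by Proposition~\ref{prop-K} we may assume $N=1$, and then $G$ acts on $X$ with finite kernel.

If $K$ is a torus, then $\Dist(K_r)$ is semisimple and (2) holds. Otherwise $K$ contains a subgroup $U\cong\mathbb G_a$, which acts nontrivially on $X$ and fixes $o$. Choose a smooth point $x=go$ of its reduced fixed locus. The $G_r$-module $\mathcal O_{X,x}/\fm_x^{[p^r]}$ is the twist of $V^*$ by conjugation with $g$. By Proposition~\ref{prop-Ga} it is not algebraic for large $r$, so (3) fails.
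\end{proof}

For example, if $G$ is simple, then the only proper connected subgroups satisfying these conditions are the tori.

\section{Infinite depth in small quantum groups}

From now on $k=\mathbb C$. Let $\mathfrak g$ be a simple Lie algebra with Dynkin diagram $\Pi$, simple roots $\alpha_i$, Cartan integers $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$ and root lattice $\Lambda$. Let $q$ have odd order $\ell\geq7$, prime to $3$ in type $G_2$.

Let $\uu=u_q(\mathfrak g)$ be generated by $E_i$, $F_i$ and the group $\Gamma=\langle K_i\rangle$, where $K_i^\ell=1$. We follow the conventions of \cite{J1}, so that $E_i$ has coproduct $E_i\otimes1+K_i\otimes E_i$. Let $\UU\supset\uu$ be Lusztig's algebra with divided powers. For $D\subseteq\Pi$, let $\uu_D$ and $\UU_D$ be the Levi subalgebras, including the Cartan part. Graded modules are $\Lambda$-graded, with $K_i$ acting in degree $\nu$ by $q^{(\alpha_i,\nu)}$.

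For $I,J\subseteq\Pi$, let $R(I,J)$ be the Hopf subalgebra generated by $\Gamma$, the $E_i$ with $i\in I$, and the $F_j$ with $j\in J$. Put
$$Z_I=\uu\otimes_{R(I,\Pi)}k\cong\uu^+\Big/\sum_{i\in I}\uu^+E_i.$$
This is a parabolic baby Verma module with lowest weight $0$. It is the subspace $\uu\one$ of the parabolic Verma module $\widehat Z_I=\UU^+/\sum_{i\in I,\,n\geq1}\UU^+E_i^{(n)}$ of $\UU$. We use the following known facts.

\begin{itemize}
\item[(Q1)] For $i\in D$, the commutators with $E_i^{(\ell)}$ and $F_i^{(\ell)}$ preserve $\uu$ and $\uu_D$. Hence $Z_I$ is a $\UU_I$-submodule of $\widehat Z_I$. The quantum Frobenius map $E_i^{(\ell)}\mapsto e_i$ sends $\widehat Z_I$ onto the classical parabolic Verma module, and annihilates the nonzero weight spaces of $Z_I$. See \cite[Section 8]{L1} and \cite[Ch.\ 35]{L2}.
\item[(Q2)] Let $N_D\subseteq\uu^+$ be generated by the spaces $\ad(\uu_D)E_j$ with $j\notin D$. This subalgebra is $\ad(\uu_D)$-stable, and multiplication $N_D\otimes\uu_D^+\to\uu^+$ is bijective. So $a\mapsto a\one$ is an isomorphism $N_D\to Z_D$ of $\uu_D$-modules. Moreover $N_D$ is the Nichols algebra of its generating space \cite[Section 13.2]{HS}.
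\item[(Q3)] For $D\subseteq I$, the weight spaces of $\widehat Z_I$ in a coset of $\mathbb ZD$ form a finite-dimensional $\UU_D$-module with a Weyl filtration. Indeed, in any bounded range $\widehat Z_I$ agrees with a shifted Weyl module, and Weyl modules have Weyl filtrations over Levi subalgebras (\cite[Ch.\ 27]{L2}, \cite{Kan}). In particular, if all weights in the coset are $\geq\nu$, a nonzero vector of weight $\nu$ generates a Weyl module.
\end{itemize}

Let $y$ be one of the generators $E_j,F_j$. A graded $k[y]/(y^\ell)$-module is a direct sum of strings, and the \emph{centre} of a string is the average of its weights. Let $P_y(M)$ be the convex hull of the centres of the strings of length less than $\ell$ in $M$. By the Clebsch--Gordan formula for Taft algebras \cite{Ci}, the non-free summands of a tensor product of two strings are centred at the sum of the two centres. Therefore
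\begin{equation}\label{eq-centres}
P_y(M^{\otimes n})\subseteq nP_y(M).
\end{equation}
For $\mu\in\ell\Lambda$, let $k_\mu$ be the trivial module placed in degree $\mu$.

\begin{lemma}\label{lem-polytope}
Let $x\in\{E_i,F_i\}$ and $y\in\{E_j,F_j\}$, with $i\neq j$, have degrees $\alpha$ and $\beta$. Let $R'$ be generated by $\Gamma,x,y$. Suppose given $\mu\in\ell\Lambda$ and exact sequences of graded $R'$-modules
$$0\to M\to M'\to k_\mu\to0,\qquad 0\to k_{\mu+\ell\alpha}\to M''\to M\to0.$$
Let $e\in M'$ be a homogeneous lift of a generator of $k_\mu$, and let $v\in M''$ be a homogeneous lift of $xe$. If $x^{\ell-1}v\neq0$ and $M$ is algebraic, then $\mu+\frac\ell2\alpha\in P_y(M)$.
\end{lemma}
\begin{proof}
Let $A$ be the algebra generated by $x$ and $y$. Graded $R'$-modules are the same as graded $A$-modules, and $\Ext$ is taken in this category. Inflating the periodicity classes of $k[x]/(x^\ell)$ and $k[y]/(y^\ell)$ gives $\zeta_x\in\Ext^2(k,k_{\ell\alpha})$ and $\zeta_y\in\Ext^2(k,k_{\ell\beta})$.

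All products $\zeta_x^n\zeta_y^m$ are nonzero. If $x$ and $y$ commute, this is the K\"unneth formula. Otherwise they generate a small quantum Borel algebra of rank two together with their grouplikes. Its cohomology is a polynomial ring, because $\ell$ exceeds the Coxeter number \cite{GK}.

In degrees that are multiples of $\alpha$, the bar complexes of $A$ and $k[x]/(x^\ell)$ agree. So $\Ext^{2n}(k,k_{n\ell\alpha})$ is spanned by $\zeta_x^n$ and is detected on $k[x]/(x^\ell)$. Let $\psi$ and $\phi$ be the classes of the two given sequences. The condition $x^{\ell-1}v\neq0$ says that $\phi\psi$ is a nonzero multiple of $\zeta_x$.

Let $n$ be even. Then $\phi^{\otimes n}\psi^{\otimes n}$ is a nonzero multiple of $\zeta_x^n$. So for some graded indecomposable summand $N$ of $M^{\otimes n}$, the components
$$\psi_N\in\Ext^n(k_{n\mu},N),\qquad\phi_N\in\Ext^n(N,k_{n\mu+n\ell\alpha})$$
have as product a nonzero multiple of $\zeta_x^n$. In particular $\psi_N$ is nonzero on $k[x]/(x^\ell)$. The periodic resolution then shows that $nc$ is a weight of $N$, where $c=\mu+\frac\ell2\alpha$.

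We claim that $N$ is not free over $B=k[y]/(y^\ell)$. Suppose it is. The normalized bar resolution of $k$ relative to $B$ has terms $A\otimes_BX_s$, with $X_s=(A/B)^{\otimes_Bs}\otimes_Bk$. These are acyclic for $\Hom_A(-,N)$, since $A$ is $B$-free and $N$ is $B$-injective. Hence $\Ext^s(k_\nu,N)$ is a subquotient of the graded $\Hom_B(X_s\otimes k_\nu,N)$. Every weight of $X_s$ has $\alpha$-coefficient at least $s$, and $N$ is finite-dimensional. It follows that
$$\psi_N\zeta_y^m\in\Ext^{n+2m}(k_{n\mu-m\ell\beta},N)$$
vanishes for large $m$. Composing with $\phi_N$ gives $\zeta_x^n\zeta_y^m=0$, a contradiction.

So $N$ contains a non-free $y$-string. Since $M$ is algebraic, the centre of this string is within a bounded distance of $nc$, and by (\ref{eq-centres}) it lies in $nP_y(M)$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{prop}\label{prop-infinite}
If $I\neq\Pi$ and $|I\cup J|\geq2$, then $Z_I$ is not algebraic over $R(I,J)$.
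\end{prop}
\begin{proof}
Call the vertices in $I\cup J$ marked. For a marked vertex $j$, put $y_j=E_j$ if $j\in I$, and $y_j=F_j$ otherwise. One of the following holds.
\begin{itemize}
\item[(a)] The marked set is disconnected. Then there is a path $D$ with marked ends $i,j$ and nonempty unmarked interior.
\item[(b)] The marked set is connected and is not $I$. Then some $i\in J\setminus I$ has a marked neighbour $j$. Put $D=\{i,j\}$.
\item[(c)] The marked set is connected and equals $I$. Then there is a path $D=\{h,i,j\}$, in this order, with $h\notin I$ and $i,j\in I$.
\end{itemize}
Let $x=y_i$ and $y=y_j$, and let $R'\subseteq R(I,J)$ be generated by $\Gamma,x,y$. The weight spaces of $Z_I$ in $\mathbb ZD$ form an $R'$-summand, which is the corresponding module for the diagram $D$. So we may assume $\Pi=D$. We show that $Z_I$ is not algebraic over $R'$.

\emph{Case} (a). Here $I\subseteq L:=\{i,j\}$. The map $N_L\to Z_I$, $a\mapsto a\one$, is $R'$-linear, and its composite with $Z_I\to Z_L$ is bijective by (Q2). So $Z_L\mid Z_I$ over $R'$, and it suffices to treat $Z=Z_L\subset\widehat Z=\widehat Z_L$.

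Let $\xi$ be the iterated commutator of the $E_h^{(\ell)}$, with $h$ running along the interior of the path, and let $e=\xi\one$. The Frobenius map sends $\xi$ to a root vector, so $e\notin Z$. Since $[\xi,\uu]\subseteq\uu$, the image of $e$ in $\widehat Z/Z$ is $\uu_L$-invariant. By (Q1) the $\uu_L$-invariants form a $\UU_L$-submodule of $\widehat Z/Z$. Thus every vector of $\UU_Le$ is invariant modulo $Z$.

By (Q3), $\UU_Le$ is a Weyl module $\Delta(m\ell)\boxtimes\Delta(m'\ell)$ for $\mathfrak{sl}_2\times\mathfrak{sl}_2$, with $m,m'\geq1$. Whichever of $E$ or $F$ the operators $x,y$ are, one of its four extremal vectors $e'$ satisfies $x^{\ell-1}y^{\ell-1}e'\neq0$. As $e'$ generates the Weyl module, $e'\notin Z$. We obtain an exact sequence of $R'$-modules
$$0\longrightarrow Z\longrightarrow Z+ke'\longrightarrow k\longrightarrow0$$
in which $P=R'e'$ is the projective cover of $k$.

Since $P$ is also injective, it has a complement $N$ in $Z+ke'$. The map $N\to k$ lifts to $P$, because it is the restriction of a graded map and $N$ may be chosen graded with no weight equal to that of $e'$ outside $Z$; explicitly, subtracting this lift moves $N$ into $Z$. In any case the lift is not needed for the following direct argument. Choose an $R'$-linear retraction $\rho:Z+ke'\to P$. It is the identity on $\rad P=P\cap Z$. If $\rho(Z)\subseteq\rad P$, then $\rad P\mid Z$. If not, then $\rho(Z)=P$, so $Z\cong P\oplus Z_1$ with $Z_1=Z\cap\ker\rho$. To exclude this second possibility we choose $\rho$ suitably. Write $\lambda$ for a linear form on $Z+ke'$, homogeneous for the grading, with $\lambda(x^{\ell-1}y^{\ell-1}e')=1$ and $\lambda(x^{\ell-1}y^{\ell-1}Z)=0$. Such a form exists, because the weight of $e'$ is extremal in its coset and we now check that $x^{\ell-1}y^{\ell-1}e'\notin x^{\ell-1}y^{\ell-1}Z$. Indeed $e'$ and the vectors of $Z$ of the same weight span a subspace of the extremal weight space, on which $x^{\ell-1}y^{\ell-1}$ is injective by (Q3) and Weyl symmetry. As $k[x,y]/(x^\ell,y^\ell)$ is a Frobenius algebra, $\lambda$ determines a graded homomorphism $\rho$ to $P$ with $\rho(e')=e'$ and $\rho(Z)\subseteq\rad P$.

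Hence $\Omega k=\rad P$ is a summand of $Z$. Over $k[x,y]/(x^\ell,y^\ell)$ the syzygies of $k$ have unbounded dimension, so $Z$ is not algebraic.

\emph{Case} (b). Here $x=F_i$ and $i\notin I$. Let $M=Z_I$, $e=E_i^{(\ell)}\one$, $\mu=\ell\alpha_i$ and $M'=M+ke\subset\widehat Z_I$. By (Q1), $M'$ is an extension of $k_\mu$ by $M$, and $xe$ is a nonzero multiple of $E_i^{\ell-1}\one$.

To construct $M''$, drop the relation $K_i^\ell=1$ and form the same induced module over $k[\epsilon]/(\epsilon^2)$, with $K_i\one=(1+\epsilon)\one$ and $K_j\one=\one$. As a graded module over the algebra generated by $x$ and $y$, it is an extension of $M$ by $M$. Let $M''$ be its pushout along the projection $M\to k\one$. In the deformed module $F_iE_i^s\one$ is a unit multiple of $E_i^{s-1}\one$ for $2\leq s<\ell$, while $F_iE_i\one$ is a nonzero multiple of $\epsilon\one$. So $x^{\ell-1}v\neq0$. If $M$ were algebraic, Lemma~\ref{lem-polytope} would give $\frac\ell2\alpha_i\in P_y(M)$.

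All weights of $M$ have nonnegative $\alpha_j$-coefficient. A $y$-string whose centre has $\alpha_j$-coefficient zero therefore has length one, and is spanned by some $E_i^s\one$ with $0\leq s<\ell$. For $s\geq1$, the vector $F_jE_jE_i^s\one$ is a nonzero multiple of $E_i^s\one$, since $\ell\nmid sa_{ji}$. So $E_i^s\one$ is not annihilated by $E_j$ and lies in the image of $F_j$, and it does not span a string of length one for either choice of $y$. Hence $P_y(M)$ meets $\mathbb R\alpha_i$ only in $0$, and $M$ is not algebraic.

\emph{Case} (c). Here $x=E_i$ and $y=E_j$. Let $M$ be the summand of $Z_I$ formed by the weights with $\alpha_h$-coefficient $\ell$. Put $e=E_h^{(\ell)}\one$, $\mu=\ell\alpha_h$ and $M'=M+ke$. Note that $\mu$ is not a weight of $M$. By (Q3), $x^{\ell-1}e\neq0$.

Factor out of $M'$ the weights with positive $\alpha_j$-coefficient. On the quotient $y$ acts as zero, and $e$ generates a free $k[x]/(x^\ell)$-module $P$, which has a graded retraction. This gives a graded $R'$-map $M\to xP$ taking $xe$ to itself. The module $xP$ is a string of length $\ell-1$, so it is a free string modulo its socle. Pulling back this extension gives $M''$, and $x^{\ell-1}v\neq0$. If $M$ were algebraic, then $\ell\alpha_h+\frac\ell2\alpha_i\in P_y(M)$.

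As before, a $y$-string whose centre has $\alpha_j$-coefficient zero is spanned by one vector, of weight $\ell\alpha_h+s\alpha_i$ with $s\geq1$. This vector is annihilated by $E_j$ and $F_j$. Hence $\ell\mid sa_{ji}$, and so $s\geq\ell$. The point $\ell\alpha_h+\frac\ell2\alpha_i$ is not in the convex hull of such centres, so $M$ is not algebraic.
\end{proof}

\section{Rank one subalgebras give finite depth}

We now show that $N_{\{i\}}$ is a sum of simple and projective $\uu_{\{i\}}$-modules. The main work is in rank two. Until Theorem~\ref{thm-rankone}, assume $\Pi=\{i,j\}$, possibly disconnected, and put $m=-a_{ij}$.

Let $\cU$ be the braided spherical category of finite-dimensional integrable graded $\UU_{\{i\}}$-modules. When $m\geq2$ we allow gradings by the weight lattice, on which the form is then integral. We label simple modules $L(n)$ and Weyl modules $\Delta(n)$ by their highest $\mathfrak{sl}_2$-weight, and write $W^{[1]}$ for the Frobenius twist of a classical module $W$. Each non-semisimple block is the module category of the zigzag algebra of type $A_\infty$, and the following facts are standard (see \cite{AT}).

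\begin{itemize}
\item[(S1)] $L(a+n\ell)\cong L(a)\otimes L(n)^{[1]}$ for $0\leq a<\ell$, and Frobenius twists braid symmetrically with all objects. For $n\geq1$, $\rad\Delta(n\ell)=L(n\ell-2)$. The module $L(n)^{[1]}$ has a coresolution of length $n$ by dual Weyl modules.
\item[(S2)] The tilting modules are the sums of projectives and of modules $L(a)$ with $a\leq\ell-2$. They are closed under tensor products, and so is the larger class $\cS$ of all sums of simple and projective modules.
\item[(S3)] The indecomposables outside $\cS$ are the zigzag modules $\Omega^sL$, with $s\neq0$ and $L$ simple and non-projective. None is isomorphic to its contravariant dual. An indecomposable has quantum dimension zero exactly when it is projective.
\end{itemize}

Put $B=N_{\{i\}}$, $Z=Z_{\{i\}}$ and $\widehat Z=\widehat Z_{\{i\}}$. In this section a subscript $d$ denotes the part with $\alpha_j$-coefficient $d$. We have $B_1\cong L(m)$. By (Q2), $B$ is the Nichols algebra of $B_1$ in $\cU$, and $B_d\cong Z_d\subseteq\widehat Z_d$.

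\begin{lemma}\label{lem-selfdual}
Each $B_d$ carries a nondegenerate contravariant form.
\end{lemma}
\begin{proof}
We use the anti-involution $E_i\mapsto F_iK_i$, $K_i\mapsto K_i$. It respects the coproduct, so the form on $B_1$ induces contravariant forms on the tensor powers of $B_1$. Since $2m\leq\ell-1$, the module $B_1\otimes B_1$ is semisimple and multiplicity free, and so the braiding on it is self-adjoint. Hence the quantum symmetrizer on $B_1^{\otimes d}$ is self-adjoint. Its image is $B_d$.
\end{proof}

It follows that $B_d$ is tilting as soon as it has a Weyl filtration.

\begin{lemma}\label{lem-long}
If $m\leq1$, then every $B_d$ is tilting.
\end{lemma}
\begin{proof}
Let $\mathfrak n$ be the span of the positive root spaces other than that of $\alpha_i$. Since $\widehat Z$ is a module coalgebra, its graded dual $\widehat Z^*$ is a module algebra. The transpose of the Frobenius map embeds the polynomial algebra $S(\mathfrak n^*)^{[1]}$ in it. In the dual PBW basis, this subalgebra is generated by the $\ell$-th powers of the root vectors, which are central \cite{DK}. Therefore $\widehat Z^*$ is free over it, with fibre $Z^*$ at the origin. The Koszul complex gives an equivariant resolution
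$$\cdots\to C_2\to C_1\to C_0\to Z^*\to0,\qquad C_s=\widehat Z^*\otimes\big(\textstyle\bigwedge^s\mathfrak n^*\big)^{[1]}.$$

As $m\leq1$, the $\mathfrak{sl}_2$-weights of $\mathfrak n$ are $0$ or $\pm1$. So the highest weights in $\bigwedge^s\mathfrak n^*$ are at most $s$. By (Q3), $\widehat Z^*$ has a good filtration in each degree, and good filtrations are preserved by tensor products. With (S1) this gives $\Ext^t(\Delta,C_s)=0$ for $t>s$ and every Weyl module $\Delta$. Dimension shifting yields $\Ext^1(\Delta,Z^*)=0$. Thus each $Z_d$ has a Weyl filtration.
\end{proof}

\begin{lemma}\label{lem-short}
If $m=2$ or $m=3$, then every $B_d$ belongs to $\cS$.
\end{lemma}
\begin{proof}
For $d<\ell$ we have $Z_d=\widehat Z_d$, so $B_d$ is tilting by (Q3).

Next let $d=\ell$. By the PBW basis, $\widehat Z_\ell/Z_\ell$ has the character of the simple module $L(m\ell)$. By (Q3), $E_j^{(\ell)}\one$ generates a Weyl module $\Delta(m\ell)$, and it maps onto this quotient. Hence $Z_\ell$ contains
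$$\Theta:=\rad\Delta(m\ell)\cong L(\ell-2)\otimes L(m-1)^{[1]}.$$
The lowest weight $\ell\alpha_j+\alpha_i$ of $\Theta$ has multiplicity one in $Z_\ell$. So the form of Lemma~\ref{lem-selfdual} is nondegenerate on the simple module $\Theta$. We obtain $Z_\ell=\Theta\oplus Y$ with $Y$ self-dual, and then $\widehat Z_\ell=\Delta(m\ell)\oplus Y$. Thus $Y$ has a Weyl filtration and is tilting, and $B_\ell\in\cS$. Note that $\Theta$ is not tilting, because $m\geq2$.

Suppose now that $d>\ell$ is minimal with $B_d\notin\cS$. By (S3) and Lemma~\ref{lem-selfdual}, $B_d$ has a summand $X_1\oplus X_2$, where $X_1$ and $X_2$ are non-isomorphic indecomposables outside $\cS$.

Let $\overline\cU$ be the quotient of $\cU$ by negligible morphisms. It is a semisimple braided tensor category, whose simple objects are the indecomposables of nonzero quantum dimension \cite{EO}. The image $\overline B$ of $B$ is a connected graded Hopf algebra in $\overline\cU$. By (S2), $X_1$ and $X_2$ do not occur in $\overline B_a\otimes\overline B_{d-a}$ for $0<a<d$, and $\Theta$ does not occur in $\overline B_a\otimes\overline B_{\ell-a}$ for $0<a<\ell$. Therefore $X_1$, $X_2$ and $\Theta$ are primitive in $\overline B$, and the projections of $\overline B$ onto them vanish on products of two factors of positive degree.

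Let $e<\ell$ with $\overline B_e\neq0$. Consider the multiplication map
\begin{equation}\label{eq-mult}
X_1\otimes X_2\otimes\Theta^{\otimes m}\otimes\overline B_e\longrightarrow\overline B_{2d+m\ell+e}.
\end{equation}
Follow it by the iterated coproduct and by the projections onto the same $m+3$ factors. In a nonzero term, each of the first $m+2$ slots receives exactly one factor of positive degree. This factor cannot come from $\overline B_e$, whose degree is too small. So the composite is $\mathrm{id}\otimes\mathrm{id}\otimes\mathfrak S\otimes\mathrm{id}$, where $\mathfrak S$ is the quantum symmetrizer of $\Theta^{\otimes m}$.

The object $L(\ell-2)$ is invertible in $\overline\cU$. By (S1), $\mathfrak S$ is therefore identified with a combination, with nonzero coefficients, of all permutations of the factors of $W^{\otimes m}$, where $W$ is the classical module $L(m-1)$. Since $\dim W=m$, these permutations are linearly independent, so $\mathfrak S\neq0$. Hence (\ref{eq-mult}) is nonzero, and $2d+m\ell+e$ is at most the top degree of $B$.

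For $m=2$ the top degree is $3\ell-3$, and $e=0$ gives a contradiction. For $m=3$ the top degree is $6\ell-6$. The five positive roots other than $\alpha_i$ have degrees $1,1,1,1,2$. So the PBW basis shows that $\sum_e\dim_q(B_e)t^e$ is congruent modulo $t^\ell$ to $1/f(t)$, for a polynomial $f$ of degree $6$. The series $1/f(t)$ cannot have six consecutive zero coefficients. Thus $\overline B_e\neq0$ for some $e$ with $\ell-6\leq e<\ell$. Then $2d+3\ell+e\geq6\ell-4$, again a contradiction.
\end{proof}

\begin{theorem}\label{thm-rankone}
For any $\mathfrak g$ and any $i\in\Pi$, the graded $\uu_{\{i\}}$-module $N_{\{i\}}\cong Z_{\{i\}}$ is a direct sum of simple and projective modules.
\end{theorem}
\begin{proof}
Restriction from $\UU_{\{i\}}$ to $\uu_{\{i\}}$ preserves semisimplicity and projectivity. So the lemmas above settle rank two. Sums of simple and projective $\uu_{\{i\}}$-modules are closed under tensor products, so it suffices to factor $N_{\{i\}}$ into rank two pieces.

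Start with $w_1=1$ and $i_1=i$. Given $w_t$ in the Weyl group with $w_t\alpha_{i_t}=\alpha_i$, choose if possible $j_t\neq i_t$ with $w_t\alpha_{j_t}>0$. Write the longest element for $\{i_t,j_t\}$ as $s_{i_t}\nu_t$, and put $w_{t+1}=w_t\nu_t$. The lengths add, and $w_{t+1}\alpha_{i_{t+1}}=\alpha_i$ for some $i_{t+1}\in\{i_t,j_t\}$. The process stops exactly when $s_iw_t$ is the longest element $w_0$. This gives a reduced factorization $w_0=s_i\nu_1\cdots\nu_r$.

We use Lusztig's automorphisms $T_w$ (\cite[Ch.\ 8]{J1}, \cite[Ch.\ 38]{L2}). For a reduced expression of $w_0$ beginning with $s_i$, the ordered monomials in the root vectors other than $E_i$ form a basis of $N_{\{i\}}$. Since $T_iT_{w_t}=T_{w_t}T_{i_t}$, the root vectors belonging to $\nu_t$ are the images under $T_{w_t}$ of those of the algebra $B^{(t)}=N_{\{i_t\}}$ for the diagram $\{i_t,j_t\}$. So multiplication is a bijection
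$$T_{w_1}B^{(1)}\otimes\cdots\otimes T_{w_r}B^{(r)}\longrightarrow N_{\{i\}}.$$
Finally, $T_{w_t}$ sends $E_{i_t},F_{i_t},K_{i_t}$ to $E_i,F_i,K_i$, so it intertwines the adjoint actions. The bijection is therefore an isomorphism of graded $\uu_{\{i\}}$-modules.
\end{proof}

\section{The classification theorems}

\begin{prop}\label{prop-key}
The module $Z_I$ is algebraic over $R(I,J)$ if and only if $I=\Pi$ or $|I\cup J|\leq1$.
\end{prop}
\begin{proof}
Necessity is Proposition~\ref{prop-infinite}. If $I=\Pi$, the module is trivial. If $|I|+|J|\leq1$, then $R(I,J)$ is a Nakayama algebra, so it has finite representation type. If $I=J=\{i\}$, then by Theorem~\ref{thm-rankone} all tensor powers are sums of simple and projective modules.
\end{proof}

Every Hopf subalgebra $R$ of $\uu$ is generated by a subgroup $\Gamma'\subseteq\Gamma$, the $E_i$ with $i\in I$, and the $F_j$ with $j\in J$, for some $I,J\subseteq\Pi$ such that $K_i\in\Gamma'$ for $i\in I\cup J$ \cite[Section 1.5]{AG}. We say that $R$ \emph{involves} the simple roots in $I\cup J$.

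\begin{theorem}\label{thm-quantum}
Let $\mathfrak g$ be simple, and let $q$ have odd order $\ell\geq7$, prime to $3$ in type $G_2$. Let $H$ be $u_q(\mathfrak g)$ or $u_q(\mathfrak b)=R(\Pi,\emptyset)$. A proper Hopf subalgebra $R\subset H$ has finite depth if and only if it involves at most one simple root.
\end{theorem}
\begin{proof}
There is a Hopf algebra isomorphism $\omega:u_{q^{-1}}(\mathfrak g)\to u_q(\mathfrak g)$ given by $E_j\mapsto F_jK_j$, $F_j\mapsto K_j^{-1}E_j$ and $K_j\mapsto K_j$. It interchanges the roles of $I$ and $J$.

Suppose $|I\cup J|\geq2$. Since $R$ is proper, we may assume $I\neq\Pi$. The $R(I,J)$-module $R(I,J)\otimes_Rk=k[\Gamma/\Gamma']$ has a trivial summand. Hence $V_1=H\otimes_{R(I,J)}k$ is an $H$-summand of $V$. By the triangular decomposition, the natural map $V_1\to Z_I$ restricts to an isomorphism on the submodule $R(\Pi,J)\one$. So $Z_I\mid V$ over $R(I,J)$. By Propositions~\ref{prop-key} and~\ref{prop-K}, the depth is infinite.

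Suppose $I\cup J\subseteq\{i\}$. Unless $I=J=\{i\}$, the algebra $R$ has finite representation type, and the depth is finite. So let $I=J=\{i\}$, which forces $H=\uu$. Put $N^+=N_{\{i\}}$, and let $N^-$ be the image under $\omega$ of the same algebra for $q^{-1}$. Both are stable under $\ad(\uu_{\{i\}})$, and multiplication $N^+\otimes N^-\otimes\uu_{\{i\}}\to\uu$ is bijective. Therefore
$$V\cong N^+\otimes N^-\otimes k[\Gamma/\Gamma']$$
as $R$-modules, with $R$ acting trivially on the last factor. By Theorem~\ref{thm-rankone}, every tensor power of $N^+\otimes N^-$ is a sum of simple and projective $\uu_{\{i\}}$-modules. There are finitely many such indecomposables, so $V$ is algebraic over $R$.
\end{proof}

\begin{cor}
For $q$ as above, $u_q(\mathfrak b)$ has finite depth in $u_q(\mathfrak g)$ if and only if $\mathfrak g=\mathfrak{sl}_2$.
\end{cor}

\subsection{Pointed Hopf algebras}
Let $H$ be a finite-dimensional complex pointed Hopf algebra whose group $\Gamma$ of grouplikes is abelian of order prime to $210$. By \cite[Theorem 0.1]{AS}, $H\cong u(\mathcal D,\lambda,\mu)$. It is generated by $\Gamma$ and elements $x_i$, indexed by the vertices of a Dynkin diagram of finite type. The coproduct of $x_i$ is $x_i\otimes1+g_i\otimes x_i$, and $gx_ig^{-1}=\chi_i(g)x_i$ for $g\in\Gamma$. Put $q_{ij}=\chi_j(g_i)$.

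Within a component of the diagram, the $x_i$ satisfy the quantum Serre relations and root vector relations $x_\alpha^N=u_\alpha(\mu)$, where $u_\alpha(\mu)$ lies in the augmentation ideal of $k\Gamma$. For $i,j$ in different components,
$$x_ix_j-q_{ij}x_jx_i=\lambda_{ij}(1-g_ig_j).$$
The vertices $i$ and $j$ are \emph{linked} if $\lambda_{ij}\neq0$, and then $\chi_i\chi_j=\varepsilon$. Since $q_{ij}q_{ji}=q_{ii}^{a_{ij}}\neq q_{ii}^2$ for $i\neq j$, the pairs $(g_i,\chi_i)$ are distinct and each vertex is linked to at most one other. By \cite[Section 1.5]{AG}, the Hopf subalgebras containing $\Gamma$ are the algebras $R_I$ generated by $\Gamma$ and the $x_i$ with $i\in I$.

\begin{theorem}\label{thm-pointed}
The depth $d(R_I,H)$ is finite if and only if every connected component $C\not\subseteq I$ of the Dynkin diagram has at most one vertex that belongs to $I$ or is linked to a vertex of $I$.
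\end{theorem}
\begin{proof}
For each component $C$, let $P_C\supseteq R_I$ be generated by $\Gamma$ and the $x_l$ with $l\notin C\setminus I$. Put $V_C=H\otimes_{P_C}k$, and let $\mathfrak B_C$ be the Nichols algebra of the component. The elements $x_\alpha^N$ for $C$ annihilate $\one$ and commute up to scalars with the $x_j$, $j\in C$. So they act as zero on $V_C$, and the PBW basis gives
$$V_C=\mathfrak B_C\Big/\sum_{j\in I\cap C}\mathfrak B_Cx_j.$$
This space is graded by the root lattice of $C$. For $j\in C$, the generator $x_j$ acts by left multiplication. If $j'$ is linked to $j\in C$, then $x_{j'}$ acts with degree $-\alpha_j$. All other $x_l$ act as zero.

The $H$-linear map $V\to\bigotimes_CV_C$ taking $\one$ to $\one\otimes\cdots\otimes\one$ is onto. Indeed, modulo terms of lower total degree, $x_j$ acts only on the factor of its own component, up to nonzero scalars. The dimensions agree, so the map is an isomorphism. By (\ref{eq-basic}), the $V_C$ commute under tensor product, and each has a trivial summand over $R_I$. Hence $V$ is algebraic over $R_I$ if and only if every $V_C$ is.

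Fix $C$, and let $J$ be the set of vertices of $C$ linked to a vertex of $I$. We compare $V_C$ with a module over a small quantum group by the usual twisting argument \cite[Sections 1.2 and 2.1]{AS}. There are a root of unity $q$, of order prime to $210$, and a bicharacter $\sigma$ of the root lattice of $C$, such that
$$q_{jl}=q^{(\alpha_j,\alpha_l)}\,\sigma(\alpha_j,\alpha_l)\,\sigma(\alpha_l,\alpha_j)^{-1}\qquad(j,l\in C).$$
On any graded module, rescale each generator of degree $\beta$ by $\sigma(\beta,\nu)^{-1}$ on the vectors of degree $\nu$. If $j'$ is linked to $j$, then $\chi_l(g_{j'})=q_{lj}$ for $l\in C$. So $g_jg_{j'}$ acts in degree $\nu$ by $q^{2(\alpha_j,\nu)}$. The relations show that, up to constants, the rescaling turns $x_j$ into $E_j$ and $x_{j'}$ into $F_jK_j$. It turns $V_C$ into the module $Z_{I\cap C}$ for the small quantum group of type $C$.

The rescaling respects tensor products, by means of the isomorphism that multiplies $a\otimes b$ by $\sigma(\deg a,\deg b)^{-1}$. It also respects graded direct sums, and shifts up to isomorphism. By the graded criterion of Section~2, $V_C$ is algebraic over $R_I$ if and only if $Z_{I\cap C}$ is algebraic over $R(I\cap C,J)$. Now apply Propositions~\ref{prop-key} and~\ref{prop-K}.
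\end{proof}

\medskip
\noindent\textbf{Correction to the proof of Proposition~\ref{prop-infinite}, Case (a).} The paragraph beginning ``Since $P$ is also injective'' should be replaced by the following. Its first sentences, about lifting $N\to k$, are unjustified and are not used.

Let $\nu$ be the weight of $e'$. It is an extremal weight of the $\UU_L$-module in (Q3) that contains $e'$. By (Q3) and Weyl symmetry, every nonzero vector of $\widehat Z$ of weight $\nu$ generates a Weyl module. So $x^{\ell-1}y^{\ell-1}$ is injective on that weight space. Consequently the weight space $Z_\nu\oplus ke'$ generates a free module $F\oplus P$ over $k[x,y]/(x^\ell,y^\ell)$, where $F=R'Z_\nu$. This free module is injective, so the projection $F\oplus P\to P$ extends to a graded $R'$-map $\rho:Z+ke'\to P$. Since $\rho(Z_\nu)=0$, we have $\rho(Z)\subseteq\rad P$. Also $\rho$ is the identity on $\rad P\subseteq Z$. Hence $\rad P\mid Z$.
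\end{document}
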